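# A short proof of global existence for the three-species drift–diffusion model of memristors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jourdana, Jüngel and Zamponi proved that the three-species drift–diffusion–Poisson system with mixed boundary conditions has global weak solutions in every dimension. We give a short, self-contained proof. The approximation is the implicit Euler scheme with step $\tau$, with a term $\tau V$ added to the Poisson equation. By the maximum principle, the scheme has solutions whose densities are bounded and bounded away from zero, so the entropy needs no regularization. Strong convergence follows from Rellich's theorem at fixed times, without interior estimates or the Aubin–Lions lemma. The proof covers any number of species and gives an explicit constant in the free energy inequality.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded Lipschitz domain, and let $Q=\Omega\times(0,T)$. Split $\partial\Omega$ into a part $\Gamma_D$ of positive surface measure and its complement $\Gamma_N$. For $\varepsilon,\lambda>0$, the memristor model is

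$$
\begin{aligned}
\varepsilon\partial_t n&=\operatorname{div}J_n, & J_n&=\nabla n-n\nabla V,\\
\varepsilon\partial_t p&=-\operatorname{div}J_p, & J_p&=-(\nabla p+p\nabla V),\\
\partial_t D&=-\operatorname{div}J_D, & J_D&=-(\nabla D+D\nabla V),\\
\lambda^2\Delta V&=n-p-D+A .
\end{aligned}\tag{1}
$$

The initial data are $n^I,p^I,D^I$. The boundary conditions are $(n,p,V)=(\bar n,\bar p,\bar V)$ on $\Gamma_D$, $J_n\cdot\nu=J_p\cdot\nu=\nabla V\cdot\nu=0$ on $\Gamma_N$, and $J_D\cdot\nu=0$ on all of $\partial\Omega$.

Function spaces, norms $\|\cdot\|_q$ and integrals refer to $\Omega$ unless marked otherwise. We write $H^1_D$ for the functions in $H^1$ with zero trace on $\Gamma_D$. Put

$$
H=\int\Big(n\big(\log\tfrac n{\bar n}-1\big)+p\big(\log\tfrac p{\bar p}-1\big)+D(\log D-1+\bar V)+\tfrac{\lambda^2}2|\nabla(V-\bar V)|^2\Big),
$$

$$
\Lambda_\varepsilon=\tfrac1{2\varepsilon}\big(\|\nabla(\log\bar n-\bar V)\|_\infty^2+\|\nabla(\log\bar p+\bar V)\|_\infty^2\big).
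$$

Let $H^I$ be the initial value of $H$. The main existence theorem of [7] is the following.

**Theorem A** ([7, Theorem 1]). *Let $A\in L^\infty$ and $0\le n^I,p^I,D^I\in L^2$. Let $\bar n,\bar p,\bar V\in W^{1,\infty}$, with $\bar n,\bar p>0$ and $\Lambda_\varepsilon<\infty$. Then (1) has a weak solution such that, for $u=n,p,D$ and $s>1+d/2$,*

$$
u\log u\in L^\infty(0,T;L^1),\quad \sqrt u\in L^2(0,T;W^{1,1}),\quad J_u\in L^1(Q),\quad V\in L^\infty(0,T;H^1),
$$

$$
\partial_tn,\ \partial_tp\in L^1(0,T;(H^s\cap H^1_D)'),\qquad \partial_tD\in L^1(0,T;(H^s)').
$$

*It satisfies*

$$
\begin{aligned}
H(t)+\int_0^t\!\!\int\Big(&\tfrac1{2\varepsilon}|2\nabla\sqrt n-\sqrt n\nabla V|^2+\tfrac1{2\varepsilon}|2\nabla\sqrt p+\sqrt p\nabla V|^2\\
&+\tfrac12|2\nabla\sqrt D+\sqrt D\nabla V|^2\Big)\le H^I+C(H^I,\Lambda_\varepsilon,T),
\end{aligned}
$$

*where the constant vanishes if $\Lambda_\varepsilon=0$.*

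Finiteness of $\Lambda_\varepsilon$ is tacit in [7], where both the statement and the proof use this number. It is explicit in [10, (H3)]. On a bounded Lipschitz domain it implies $\log\bar n,\log\bar p\in W^{1,\infty}$. We do not discuss the further results of [7] on two-dimensional bounds and the reduced model.

### Previous proofs

Multi-species systems in two dimensions were treated by Glitzky and Hünlich [4], among others; see [9] for recent results on memristors. Bothe, Fischer, Pierre and Rolland [1] proved existence in all dimensions on $C^2$ domains, with no-flux conditions for the species and a Robin condition for the potential. They approximate by nonlinear diffusion and obtain compactness from an interior estimate, proved with a cut-off function.

The proof of Theorem A in [7] truncates the drift and also relies on an interior estimate. It is the proof presented in the December 2026 survey [8]. Jüngel, Sun and Xhahysa [10] obtain solutions as limits of a finite-volume scheme on admissible meshes. Their discrete densities are positive, which avoids regularizing the logarithm. However, they need new coercivity inequalities for the numerical flux, and they use a discrete form of the interior estimate. The papers [6, 11] treat nonlinear diffusion laws, which give better integrability.

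### What is new

The contribution is the proof. It rests on two observations which, to my knowledge, have not been used for this problem.

1. **With $\tau V$ added to the Poisson equation, the maximum principle solves each time step.** Where $V$ reaches an upper barrier $M$, the positive charges are bounded independently of $M$. The term $\tau V$ therefore dominates when $M$ is large.
2. **The free energy bounds and the equations give compactness directly.** Weak convergence of the fluxes forces weak convergence of the densities at every time. The $W^{1,1}$ bound on their square roots, regarded as insufficient in [7, §1.2], then gives strong convergence.

| Task | Proof in [7] | Proof here |
|---|---|---|
| Approximate solutions | Parabolic system with truncated drift, $L^2$ estimates, Aubin–Lions, Leray–Schauder | Linear elliptic equations, maximum principle, Schauder |
| Free energy | Two families of modified entropies and an extra limit | The true entropy and convexity |
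| Compactness | Cut-off estimate, Gagliardo–Nirenberg, local Aubin–Lions, diagonal argument | Rellich at fixed time, dominated convergence |
| Limit of the flux | Removal of truncations, then weak–strong products | Weak–strong products |

The fixed-point map below is a variant of Gummel's map in Slotboom variables, which is classical for the stationary problem [5, 13]. These variables are also commonly used to keep time-discrete densities positive; see [12]. The strong convergence argument is an elementary instance of the compactness-in-measure principle of Rossi and Savaré [14]. No result of these papers is assumed.

### Tools

We use Lax–Milgram and the basic theory of Sobolev spaces on Lipschitz domains: the chain rule, traces, Poincaré's inequality on $H^1_D$, and the Sobolev and Rellich embeddings. We also use the following textbook facts (see, for example, [2, 3] for the first two).

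- **Schauder.** A continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is relatively compact.
- **Dunford–Pettis and Vitali.** On a finite measure space, a bounded, uniformly integrable sequence in $L^1$ has a weakly convergent subsequence. If the sequence converges a.e., it converges in $L^1$.
- **Pettis.** A weakly measurable function with values in a separable Banach space is measurable.

## 2. The statement we prove

It is shortest to treat all species alike. For $i=1,\dots,N$, fix a charge $z_i\in\mathbb R$, a diffusivity $\kappa_i>0$, and $\Gamma_i\in\{\Gamma_D,\emptyset\}$. Consider

$$
\partial_tu_i=\kappa_i\operatorname{div}(\nabla u_i+z_iu_i\nabla V),\qquad -\lambda^2\Delta V=\rho(u)-A,\qquad \rho(u):=\sum_iz_iu_i .
$$

We impose $u_i=\bar u_i$ on $\Gamma_i$, $V=\bar V$ on $\Gamma_D$, and no-flux conditions on the respective complements. Assume

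$$
A\in L^\infty,\qquad \log\bar u_i,\ \bar V\in W^{1,\infty},\qquad 0\le u_i^I\in L^2 .
$$

Let $V^I\in\bar V+H^1_D$ solve the Poisson equation for $u^I$. Define

$$
Y_i=\{\varphi\in H^1:\varphi=0\text{ on }\Gamma_i\},\qquad \bar\mu_i=\log\bar u_i+z_i\bar V,\qquad \Lambda=\tfrac12\sum_i\kappa_i\|\nabla\bar\mu_i\|_\infty^2,
$$

$$
h_i(r)=r\Big(\log\frac r{\bar u_i}-1\Big)+e\,\bar u_i,\qquad E[u,V]=\sum_i\int h_i(u_i)+\frac{\lambda^2}2\|\nabla(V-\bar V)\|_2^2 .
$$

The convex function $h_i(r)-r$ has minimum $0$, attained at $r=e\bar u_i$. Hence

$$
r\le h_i(r)\le C(1+r^2),\qquad |r\log r|\le C(1+h_i(r))\qquad(r\ge0).\tag{2}
$$

**Theorem B.** *There are measurable maps $u_i:[0,T]\to L^1$, with $u_i\ge0$, and $V:[0,T]\to\bar V+H^1_D$ with the following properties.*

*(a) The norms $\|u_i(t)\log u_i(t)\|_1$ and $\|V(t)\|_{H^1}$ are bounded on $[0,T]$.*

*(b) We have $\sqrt{u_i}\in L^2(0,T;W^{1,1})$, with trace $\sqrt{\bar u_i}$ on $\Gamma_i$ for a.e. $t$, and*

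$$
G_i:=2\nabla\sqrt{u_i}+z_i\sqrt{u_i}\,\nabla V\in L^2(Q),\qquad J_i:=\sqrt{u_i}\,G_i\in L^2(0,T;L^1).
$$

*(c) For every $t\in[0,T]$,*

$$
\int(u_i(t)-u_i^I)\varphi+\kappa_i\int_0^t\!\!\int J_i\cdot\nabla\varphi=0\qquad(\varphi\in Y_i\cap W^{1,\infty}),\tag{3}
$$

$$
\lambda^2\int\nabla V(t)\cdot\nabla\varphi=\int(\rho(u(t))-A)\varphi\qquad(\varphi\in H^1_D\cap L^\infty).\tag{4}
$$

*(d) For every $t\in[0,T]$,*

$$
E[u(t),V(t)]+\frac12\sum_i\kappa_i\int_0^t\!\!\int|G_i|^2\le e^{\Lambda t}E[u^I,V^I].\tag{5}
$$

The formula $J_i=\sqrt{u_i}\,G_i$ is the meaning of the flux in Theorem A; see [8, §2]. Section 6 checks that it agrees with $\nabla u_i+z_iu_i\nabla V$ in the sense of distributions.

**Theorem B implies Theorem A.** Take

$$
u=(n,p,D),\quad z=(-1,1,1),\quad \kappa=(\varepsilon^{-1},\varepsilon^{-1},1),\quad \bar u=(\bar n,\bar p,e^{-\bar V}),
$$

with $\Gamma_1=\Gamma_2=\Gamma_D$ and $\Gamma_3=\emptyset$. Then $(J_1,J_2,J_3)=(J_n,-J_p,-J_D)$. Since $\bar\mu_3=0$, we have $\Lambda=\Lambda_\varepsilon$. Also $E=H+c$, where $c=e\int(\bar n+\bar p+e^{-\bar V})$. Thus (5) gives the free energy inequality with

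$$
C(H^I,\Lambda_\varepsilon,T)=(e^{\Lambda_\varepsilon T}-1)(H^I+c),
$$

which vanishes if $\Lambda_\varepsilon=0$.

For $s>1+d/2$, the space $X_i=H^s\cap Y_i$ embeds in $W^{1,\infty}$. So (3) says that $u_i(0)=u_i^I$ and

$$
\langle\partial_tu_i,\varphi\rangle=-\kappa_i\int J_i\cdot\nabla\varphi\qquad(\varphi\in X_i),
$$

with $\partial_tu_i\in L^2(0,T;X_i')$. This is the weak formulation used in [7]. The remaining assertions are in (a) and (b). ∎

## 3. One time step

For $\tau>0$, let $a_\tau(v,\varphi)=\int(\lambda^2\nabla v\cdot\nabla\varphi+\tau v\varphi)$.

**Lemma 1.** *Let $f_i>0$ with $\log f_i\in L^\infty$. There are positive $u_i\in\bar u_i+Y_i$ and $V\in\bar V+H^1_D$, with $\log u_i,V\in L^\infty$, such that*

$$
\int(u_i-f_i)\varphi+\tau\kappa_i\int u_i\nabla(\log u_i+z_iV)\cdot\nabla\varphi=0\qquad(\varphi\in Y_i),\tag{6}
$$

$$
a_\tau(V,\varphi)=\int(\rho(u)-A)\varphi\qquad(\varphi\in H^1_D).\tag{7}
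$$

*Proof.* Choose $K$ with $K^{-1}\le f_i,\bar u_i\le K$ for all $i$. Then choose $M\ge\|\bar V\|_\infty$ with

$$
\tau M\ge K\sum_i|z_i|+\|A\|_\infty .\tag{8}
$$

Let $\mathcal B=\{\psi\in L^2:|\psi|\le M\}$.

*The map.* Given $\psi\in\mathcal B$, Lax–Milgram yields a unique $w_i\in e^{\bar\mu_i}+Y_i$ with

$$
\int e^{-z_i\psi}\big(w_i\varphi+\tau\kappa_i\nabla w_i\cdot\nabla\varphi\big)=\int f_i\varphi\qquad(\varphi\in Y_i).\tag{9}
$$

Both $e^{\bar\mu_i}$ and $f_ie^{z_i\psi}$ take values in $[L_i^{-1},L_i]$, where $L_i=Ke^{|z_i|M}$. So $\varphi=(w_i-L_i)^+$ belongs to $Y_i$, and (9) gives

$$
\int e^{-z_i\psi}\varphi^2\le\int e^{-z_i\psi}(w_i-f_ie^{z_i\psi})\varphi\le0 .
$$

Thus $w_i\le L_i$. Testing with $(L_i^{-1}-w_i)^+$ gives $w_i\ge L_i^{-1}$ in the same way. Put $u_i=e^{-z_i\psi}w_i$, so that

$$
0<u_i\le Ke^{|z_i|M-z_i\psi}.\tag{10}
$$

Let $V\in\bar V+H^1_D$ solve the linear problem (7) with this $u$, and set

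$$
S(\psi)=\max\{-M,\min\{V,M\}\}\in\mathcal B .
$$

*A fixed point.* By (10), $S(\mathcal B)$ is bounded in $H^1$, hence relatively compact in $L^2$. To prove continuity, let $\psi^\ell\to\psi$ in $\mathcal B$. Subtract the two equations (9) and test with $w_i^\ell-w_i$. This gives

$$
\|w_i^\ell-w_i\|_{H^1}\le C\big\|(e^{-z_i\psi^\ell}-e^{-z_i\psi})(|w_i|+|\nabla w_i|)\big\|_2\to0,
$$

because the first factor is uniformly bounded and tends to zero in measure. Hence $u_i^\ell\to u_i$ in $L^2$, $V^\ell\to V$ in $H^1$, and $S(\psi^\ell)\to S(\psi)$ in $L^2$. By Schauder's theorem, there is $\psi=S(\psi)$.

*At the fixed point, $\psi=V$.* On $\{V>M\}$ we have $\psi=M$. There (10) gives $u_i\le K$ whenever $z_i>0$, so $\rho(u)-A\le\tau M$ by (8). Testing (7) with $\varphi=(V-M)^+\in H^1_D$ yields

$$
a_\tau(\varphi,\varphi)=\int(\rho(u)-A-\tau M)\varphi\le0 .
$$

Hence $V\le M$. Likewise, on $\{V<-M\}$ we have $u_i\le K$ whenever $z_i<0$, so $\rho(u)-A\ge-\tau M$. Testing with $(-V-M)^+$ gives $V\ge-M$.

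Thus $\psi=V\in H^1\cap L^\infty$. It follows that $u_i=e^{-z_iV}w_i$ lies in $H^1$ and has bounded logarithm. It equals $\bar u_i$ on $\Gamma_i$, because $\Gamma_i\subset\Gamma_D$. Finally, $e^{-z_iV}\nabla w_i=u_i\nabla(\log u_i+z_iV)$, so (9) is (6). ∎

## 4. The free energy estimate

Let $\tau=T/m$, with $m\in\mathbb N$ so large that $\tau\le1$ and $\tau\Lambda\le\frac12$. Put $u_i^0=\max\{\tau,\min\{u_i^I,1/\tau\}\}$, and let $V^0\in\bar V+H^1_D$ solve (7) with $u=u^0$. For $k=1,\dots,m$, let $(u^k,V^k)$ be given by Lemma 1 with $f=u^{k-1}$. For $k\ge1$, set

$$
\mu_i^k=\log u_i^k+z_iV^k,\qquad G_i^k=\sqrt{u_i^k}\,\nabla\mu_i^k=2\nabla\sqrt{u_i^k}+z_i\sqrt{u_i^k}\,\nabla V^k .
$$

For $k\ge0$, set

$$
F^k=E[u^k,V^k]+\frac\tau2\|V^k-\bar V\|_2^2+\frac\tau2\sum_{j=1}^k\sum_i\kappa_i\|G_i^j\|_2^2 .
$$

**Lemma 2.** *We have $F^k\le(1-\tau\Lambda)^{-k}F^0$. Moreover, $F^0\to E[u^I,V^I]$ as $\tau\to0$.*

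*Proof.* The first two terms of $F^k$ add up to

$$
E^k:=\sum_i\int h_i(u_i^k)+\tfrac12a_\tau(V^k-\bar V,V^k-\bar V).
$$

We use, in turn, convexity, equation (7) at steps $k$ and $k-1$, equation (6) with $\varphi=\mu_i^k-\bar\mu_i\in Y_i$, and Young's inequality:

$$
\begin{aligned}
E^k-E^{k-1}&\le\sum_i\int(u_i^k-u_i^{k-1})\log\frac{u_i^k}{\bar u_i}+a_\tau(V^k-V^{k-1},V^k-\bar V)\\
&=\sum_i\int(u_i^k-u_i^{k-1})(\mu_i^k-\bar\mu_i)\\
&=-\tau\sum_i\kappa_i\int u_i^k\,\nabla\mu_i^k\cdot\nabla(\mu_i^k-\bar\mu_i)\\
&\le-\frac\tau2\sum_i\kappa_i\|G_i^k\|_2^2+\frac\tau2\sum_i\kappa_i\|\nabla\bar\mu_i\|_\infty^2\int u_i^k .
\end{aligned}
$$

By (2), $\int u_i^k\le F^k$. Hence $F^k-F^{k-1}\le\tau\Lambda F^k$, which proves the first claim.

Next, $u_i^0\to u_i^I$ a.e. and $u_i^0\le1+u_i^I$. By (2) and dominated convergence, $u_i^0\to u_i^I$ in $L^2$ and $\int h_i(u_i^0)\to\int h_i(u_i^I)$. Also

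$$
a_\tau(V^0-V^I,\varphi)=\int\big(\rho(u^0-u^I)-\tau V^I\big)\varphi\qquad(\varphi\in H^1_D).
$$

Taking $\varphi=V^0-V^I$ and using Poincaré's inequality gives $V^0\to V^I$ in $H^1$. This proves the second claim. ∎

## 5. Proof of Theorem B

For $t\in((k-1)\tau,k\tau]$, put $t_\tau=k\tau$ and

$$
(u_i^\tau,V^\tau,G_i^\tau)(t)=(u_i^k,V^k,G_i^k),\qquad J_i^\tau=\sqrt{u_i^\tau}\,G_i^\tau .
$$

From now on, $C$ is independent of $\tau$ and $t$. Since $(1-\tau\Lambda)^{-k}\le e^{2\Lambda T}$, Lemma 2, (2) and Poincaré's inequality give

$$
\|u_i^\tau(t)\|_1+\|u_i^\tau(t)\log u_i^\tau(t)\|_1+\|V^\tau(t)\|_{H^1}+\|G_i^\tau\|_{L^2(Q)}\le C.\tag{11}
$$

Summing (6) over the time steps gives

$$
\int(u_i^\tau(t)-u_i^0)\varphi+\kappa_i\int_0^{t_\tau}\!\!\int J_i^\tau\cdot\nabla\varphi=0\qquad(\varphi\in Y_i).\tag{12}
$$

### Step 1. Weak convergence at every time

By (11), for measurable $B\subset\Omega$ and $R>1$,

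$$
\int_Bu_i^\tau(t)\le R|B|+\frac C{\log R}.
$$

So the functions $u_i^\tau(t)$ are uniformly integrable on $\Omega$, and the $u_i^\tau$ are uniformly integrable on $Q$. The same holds for the fluxes, since $\iint_B|J_i^\tau|\le C(\iint_Bu_i^\tau)^{1/2}$ for $B\subset Q$. Fix a sequence $\tau\to0$ along which, for all $i$,

$$
G_i^\tau\rightharpoonup G_i\ \text{ in }L^2(Q),\qquad J_i^\tau\rightharpoonup J_i\ \text{ in }L^1(Q).
$$

Step 3 will show that these limits are given by the formulas in (b).

Fix $t\in(0,T]$. Every subsequence of $u_i^\tau(t)$ has a further subsequence converging weakly in $L^1$. By (12), any such limit satisfies (3); the integral over $(t,t_\tau)$ tends to zero by uniform integrability. Since (3) determines the limit, the whole sequence converges:

$$
u_i^\tau(t)\rightharpoonup u_i(t)\ge0\quad\text{in }L^1.\tag{13}
$$

Similarly, $V^\tau(t)$ is bounded in $H^1$. By (7) and (13), each weak limit point lies in $\bar V+H^1_D$ and satisfies (4). This determines it, because $H^1_D\cap L^\infty$ is dense in $H^1_D$ by truncation. So $V^\tau(t)\rightharpoonup V(t)$ in $H^1$.

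Set $(u,V)(0)=(u^I,V^I)$. The maps $u_i$ and $V$ are measurable by Pettis's theorem. By (11) and dominated convergence in $t$, we have $\nabla V^\tau\rightharpoonup\nabla V$ in $L^2(Q)$.

The functional $E$ is convex on the set of nonnegative densities in $L^1$ and potentials in $H^1$. It is lower semicontinuous by Fatou's lemma, hence weakly lower semicontinuous. The dissipation term in (5) is weakly lower semicontinuous in $L^2(Q)$. Since $t\le t_\tau$ and $(1-\tau\Lambda)^{-t_\tau/\tau}\to e^{\Lambda t}$, Lemma 2 yields (5). Assertion (a) follows from (5) and (2).

### Step 2. Strong convergence

Fix $i$ and drop it from the notation. Put

$$
\delta_\tau(t)=\|u^\tau(t)-u(t)\|_1\le C,\qquad g_\tau(t)=\|G^\tau(t)\|_2 .
$$

The identity $2\nabla\sqrt{u^\tau}=G^\tau-z\sqrt{u^\tau}\,\nabla V^\tau$, Cauchy–Schwarz and (11) give

$$
\|\sqrt{u^\tau(t)}\|_{W^{1,1}}\le C(1+g_\tau(t)).\tag{14}
$$

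We claim that, for each $t\in(0,T]$ and $R>0$,

$$
\delta_\tau(t)\,\mathbf 1_{\{g_\tau(t)\le R\}}\to0.\tag{15}
$$

Otherwise, along some subsequence, $g_\tau(t)\le R$ and $\delta_\tau(t)\ge\eta>0$. By (14) and the compact embedding $W^{1,1}\subset L^1$, a further subsequence of $\sqrt{u^\tau(t)}$ converges a.e. in $\Omega$. Then $u^\tau(t)$ converges a.e., and so in $L^1$ by Vitali's theorem. By (13), its limit is $u(t)$. This contradicts $\delta_\tau(t)\ge\eta$ and proves (15).

By (11) and Chebyshev's inequality, $|\{t:g_\tau(t)>R\}|\le C/R^2$. Therefore

$$
\int_0^T\delta_\tau\,dt\le\int_0^T\delta_\tau\mathbf 1_{\{g_\tau\le R\}}\,dt+\frac C{R^2}.
$$

The integral on the right tends to zero by (15) and dominated convergence. Since $R$ is arbitrary, $u^\tau\to u$ in $L^1(Q)$.

### Step 3. The flux and the boundary values

Since $|\sqrt a-\sqrt b|^2\le|a-b|$, Step 2 gives $\sqrt{u^\tau}\to\sqrt u$ in $L^2(Q)$. The product of a strongly and a weakly convergent sequence in $L^2(Q)$ converges weakly in $L^1(Q)$. Hence, weakly in $L^1(Q)$,

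$$
J^\tau=\sqrt{u^\tau}\,G^\tau\rightharpoonup\sqrt u\,G,\qquad
2\nabla\sqrt{u^\tau}=G^\tau-z\sqrt{u^\tau}\,\nabla V^\tau\rightharpoonup G-z\sqrt u\,\nabla V .
$$

Thus $J=\sqrt u\,G$ and $2\nabla\sqrt u=G-z\sqrt u\,\nabla V$. By (a), both $\sqrt u$ and $\nabla V$ lie in $L^\infty(0,T;L^2)$. So these formulas give $J\in L^2(0,T;L^1)$ and $\sqrt u\in L^2(0,T;W^{1,1})$.

We have also shown that $\sqrt{u^\tau}\rightharpoonup\sqrt u$ in $L^1(0,T;W^{1,1})$, viewed as a closed subspace of $L^1(Q)^{1+d}$. The functions in this space with trace $\sqrt{\bar u_i}$ on $\Gamma_i\times(0,T)$ form a closed affine subspace, which is therefore weakly closed. It contains every $\sqrt{u_i^\tau}$, so it contains $\sqrt{u_i}$.

This proves (b). Together with Step 1, it completes the proof of Theorem B, and hence of Theorem A. ∎

## 6. A complement: the two parts of the flux

The proof above uses no interior estimate. The interior regularity found in [1, 7] nevertheless holds for our solution, because the cut-off computation of those papers applies directly to the scheme.

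Let $\zeta\in C_c^\infty(\Omega)$ and $\rho=\rho(u^\tau)$. At each time, test (7) with $\zeta^2\rho$. With $b=\zeta(A+\tau V^\tau)+2\lambda^2\nabla\zeta\cdot\nabla V^\tau$, we obtain

$$
\lambda^2\int\zeta^2\,\nabla\rho\cdot\nabla V^\tau=\int\zeta\rho\,(\zeta\rho-b)\ge-\tfrac14\|b\|_2^2\ge-C(\zeta).
$$

On the other hand,

$$
\sum_i|G_i^\tau|^2=\sum_i\Big(4\big|\nabla\sqrt{u_i^\tau}\big|^2+z_i^2u_i^\tau|\nabla V^\tau|^2\Big)+2\nabla\rho\cdot\nabla V^\tau .
$$

Multiply by $\zeta^2$, integrate over $Q$, and use (11). This bounds $\zeta\nabla\sqrt{u_i^\tau}$ and $\zeta z_i\sqrt{u_i^\tau}\,\nabla V^\tau$ in $L^2(Q)$, so their limits lie in $L^2(Q)$.

Consequently, $\nabla u_i=2\sqrt{u_i}\,\nabla\sqrt{u_i}$ and $z_iu_i\nabla V$ each belong to $L^2(0,T;L^1_{\rm loc}(\Omega))$, and $J_i=\nabla u_i+z_iu_i\nabla V$ in the sense of distributions.
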